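\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{xspace}
\usepackage{tikz}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\cat}{{\upshape CAT($0$)}\xspace}
\newcommand{\catm}{{\upshape CAT($-1$)}\xspace}
\newcommand{\catk}{{\upshape CAT($\kappa$)}\xspace}
\newcommand{\se}{\subseteq}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}

\begin{document}

\title{A short proof of Monod's theorem on extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The failure of the Krein--Milman theorem in \cat and \catm spaces is derived from one elementary lemma on convex sets.
\end{abstract}

\maketitle

\section{Introduction}
A bounded closed convex subset of a Hilbert space is weakly compact, and so, by Krein and Milman~\cite{Krein-Milman}, it has extreme points unless it is empty. Only the first half of this reasoning survives in non-positive curvature.

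\medskip

Both halves make sense in any \cat space. A point is \emph{extreme} when no geodesic segment has it as an interior point. The role of the weak topology goes to the \emph{convex topology}, which is generated by the complements of the closed convex sets. (Unless this topology is mentioned, ``closed'' and ``compact'' refer to the metric.) Monod proved that bounded complete \cat spaces are compact for the convex topology~\cite[Thm.~14]{MonodCAT0}. Later, with a space that he called the \emph{rose}, he obtained the following.

\begin{thm*}[Monod~\cite{MonodRose}]
For each $\kappa\in\{0,-1\}$ there is a non-empty, bounded and complete \catk space $X$ such that:
\begin{enumerate}
\item no point of $X$ is extreme;
\item the convex topology of $X$ is compact and Hausdorff;
\item each finite subset of $X$ lies in a convex subset which is a finite two-dimensional simplicial complex, Euclidean if $\kappa=0$ and hyperbolic if $\kappa=-1$.
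\end{enumerate}
\end{thm*}

The original proof is the only one that we know of. Its main step is completeness, which is shown by following a geodesic through successive petals in order to estimate an Alexandrov angle at the center. The assertions in~(2) then draw on two general results, \cite[Thm.~14 and Lem.~17]{MonodCAT0}. For $\kappa=-1$, the estimates have to be repeated with hyperbolic trigonometry.

We keep the rose, up to the choice of its angles, and shorten the proof. The point is that \emph{a closed convex set either contains the center or is compact}, which comes from the inequality $|d\arg z|\leq |dz|/|z|$ in the complex plane. Compactness for the convex topology is then evident, and completeness is a consequence of compactness rather than its prerequisite. No Alexandrov angle is needed, nor any earlier result on the convex topology. Finally, we draw the triangles in Klein's disc, where they are Euclidean and hyperbolic at once, so that one argument covers both curvatures.

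\begin{rems*}
(i)~Three ideas below are Monod's: hiding each corner in the base of a new triangle, using angles that are square-summable but not summable, and covering the space by a compact part and finitely many branches. Our function $h$ is the angle along the flat spiral pictured in~\cite{MonodRose}.

(ii)~Such angles also appear in the non-compact convex hulls of Goodwin~\cite{Goodwin} and Lytchak~\cite{Lytchak}, who work in cones over graphs; Goodwin's graph carries a height function akin to $h$. Products of factors $1+ia_k$ are a classical device in harmonic analysis~\cite{Salem-Zygmund}. Deducing completeness from an intersection property is standard, compare~\cite[Lem.~4.1]{Espinola-Nicolae}.

(iii)~We quote two textbook theorems. \emph{Reshetnyak's gluing theorem}: identifying isometric compact segments in two \catk spaces yields a \catk space, which contains both isometrically as convex subsets~\cite[II.11.1]{Bridson-Haefliger}. \emph{Alexander's subbase theorem}: a topological space is compact if every cover by members of a fixed subbase has a finite subcover~\cite[Ch.~5]{Kelley}.
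\end{rems*}

\section{The rose, pruned}

\begin{flushright}
\begin{minipage}[t]{0.65\linewidth}\itshape\small
\ldots quand il n'y a plus rien \`a retrancher.
\begin{flushright}
\upshape\small
Antoine de Saint-Exup\'ery, \emph{Terre des hommes}, 1939
\end{flushright}
\end{minipage}
\end{flushright}
\vspace{3mm}

Give the open unit disc $D\se\CC$ the Euclidean metric if $\kappa=0$, and the metric of the Klein model~\cite[I.6]{Bridson-Haefliger} if $\kappa=-1$. In both cases $D$ is a \catk space with the usual topology, its geodesics are straight segments, and $d_D(z,z')\geq |z-z'|$.

We construct spaces $X_0\se X_1\se\cdots$ from copies of subsets of $D$. Only copies of the same complex number will be identified, so every point $x$ has a well-defined coordinate $z(x)\in D$.

Let $X_0$ be the segment $[-1/3,1/3]$ and $o$ its midpoint; its two ends are the \emph{tips of generation~$0$}. For $n\geq 1$ and each tip $v$ of generation $n-1$, take a new copy $T_v$ of the solid isosceles triangle with vertices
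$$0,\qquad z(v)\,(1+i/n),\qquad z(v)\,(1-i/n),$$
and glue its altitude $[0,z(v)]$ to the segment $[o,v]$ of $X_{n-1}$ (Figure~\ref{fig:step}). These finitely many gluings produce $X_n$, and the ends of the bases of the new triangles are the \emph{tips of generation~$n$}. All triangles fit in one compact subset of $D$, since a tip $w$ of generation $n$ satisfies
$$|z(w)|^2=\frac19\prod_{k=1}^n\Big(1+\frac1{k^2}\Big)\leq\frac{e^2}9<1.$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.8]
\filldraw[fill=black!8] (0,0)--(1,0.5)--(1,-0.5)--cycle;
\filldraw[fill=black!40, fill opacity=0.4] (0,0)--(0.8333,0.8333)--(1.1667,0.1667)--cycle;
\draw[dashed] (0,0)--(1,0);
\draw[very thick] (0,0)--(1,0.5);
\node[left] at (0,0) {$o$};
\node[right] at (1,0) {$v$};
\node[right] at (1,0.53) {$w$};
\node at (0.8,-0.2) {$T_v$};
\node at (0.79,0.58) {$T_w$};
\end{tikzpicture}
\caption{Two consecutive triangles. They overlap in $D$, but in $X$ they share only $[o,w]$.}\label{fig:step}
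\end{figure}

By the gluing theorem, $X_n$ is a compact \catk space containing $X_{n-1}$ and the new triangles isometrically as convex subsets. The union $X=\bigcup_n X_n$ is therefore \catk. Cutting the triangles along their glued altitudes makes each $X_n$ a finite simplicial complex, whence~(3). Every point $x$ shares a triangle with $o$, so $d(o,x)=d_D(0,z(x))$ and $X$ is bounded.

An extreme point would have to be a vertex of a triangle. But $o$ is interior to the segment $X_0$, and each tip $v$ is interior to the base of $T_v$. This proves~(1).

\smallskip
Put $s_n=\sum_{k=1}^n\arctan(1/k)$; thus $s_0=0$ and $s_n\to\infty$. For a tip $v$ of generation $n-1$, define
$$h(x)=s_{n-1}+\Big|\arg\frac{z(x)}{z(v)}\Big|\qquad\text{for } x\in T_v\setminus\{o\},$$
using the principal argument. This equals $s_{n-1}$ on the altitude $[o,v]$ and increases to $s_n$ on the two sides issuing from $o$. Hence the definitions agree along the gluings and give a function $h$ on $X\setminus\{o\}$, with $h>s_n$ outside $X_n$.

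\begin{lem*}
Every closed convex set $C\se X$ with $o\notin C$ is compact.
\end{lem*}

\begin{proof}
As $C$ misses a ball around $o$, there is $\epsilon>0$ with $|z|\geq\epsilon$ on $C$. For $x,y\in C$, the segment $[x,y]\se C$ lies in some $X_m$, so it consists of finitely many straight pieces, each within one triangle. Along each piece we have $|d\arg z|\leq |dz|/\epsilon$. Adding up,
$$|h(x)-h(y)|\leq d(x,y)/\epsilon\leq\operatorname{diam}(X)/\epsilon.$$
Thus $h$ is bounded on $C$. Since $s_n\to\infty$, the closed set $C$ is contained in one of the compact sets $X_n$.
\end{proof}

Consider a family of closed convex sets, any finitely many of which meet. Either they all contain $o$ or one of them is compact, and in both cases \emph{they have a common point}. By Alexander's theorem, the convex topology is compact.

In particular, given a Cauchy sequence $(x_j)$, the closed balls with centers $x_j$ and radii $\sup_{k\geq j}d(x_j,x_k)$ have a common point, for each is convex and contains a tail of the sequence. The radii tend to zero, so $(x_j)$ converges to this point. Hence $X$ is complete.

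\smallskip
Only the Hausdorff property remains. For a tip $v$, let the \emph{branch} $B_v$ be the union of $T_v$ and of all triangles descending from it. It meets the other triangles only within $[o,v]$. A segment is connected and covered by finitely many triangles, so every segment from a point $p\notin B_v$ to $B_v$ meets $[o,v]$. It follows that $d(p,B_v)=d(p,[o,v])>0$. It also follows that $p$ cannot lie between two points of $B_v$, for it would then lie between two points of $[o,v]$. Thus $B_v$ is closed and convex.

Now let $x,y\in X$ be distinct, say with $y\neq o$, and choose $n$ with $s_n>h(y)$. The branches at the tips of generation $n$ cover $X\setminus X_n$, and they miss $y$ because $h\geq s_n$ on them away from $o$. Cover the compact set $X_n$ by finitely many closed balls of radius $d(x,y)/3$. Together, these branches and balls form a finite cover of $X$ by closed convex sets, none of which contains both $x$ and $y$. Removing from $X$ those that miss $x$, respectively those that miss $y$, leaves disjoint neighbourhoods of $x$ and of $y$ in the convex topology. This establishes~(2) and the theorem.\qed

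\end{document}
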